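\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\pref}{\sqsubseteq}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\diag}{\mathsf{diag}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\DSST}{\textsf{dSST}}
\newcommand{\one}{\mathbf{1}}

\title{Continuous polyregular functions\\ need not be deterministic polyregular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

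\begin{abstract}
A function of infinite words can only be computed on the fly if it is continuous. For rational functions, Carton and Dou\'eneau-Tabot proved that continuity already yields a deterministic finite-state implementation, and the same has been conjectured for regular functions. Both classes have linear growth.

We show that this principle fails beyond linear growth, and that no effective criterion can take the place of continuity. We give a total, $1$-Lipschitz, first-order definable polyregular function which no deterministic pebble transducer computes, and no streaming string transducer either, even with copies. We then prove that it is undecidable whether a function of this kind is computed by a deterministic pebble transducer. Both results rest on a geometric invariant, which turns any such transducer into an axis-parallel path inside a semi-algebraic set. Finally, we show that a single operation is missing: a polyregular function is continuous if and only if it is the diagonal of a deterministic one.
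\end{abstract}

\section{Introduction}

A transducer is an automaton which writes while it reads. When it serves to specify a transformation, it may guess or look ahead. When it serves to implement one, it should be deterministic. This paper is about the distance between these two uses when the input is an infinite stream.

Over finite words, the two uses agree for the standard classes. The \emph{regular} functions are defined by monadic second-order (MSO) transductions and computed by deterministic two-way transducers. Their extension to polynomial growth, the \emph{polyregular} functions~\cite{Boj18}, are defined by MSO interpretations, which build output positions from tuples of input positions. They are computed by deterministic pebble transducers~\cite{BKL19}, that is, by two-way transducers with nested loops.

\subparagraph*{Infinite words.}
Over infinite words, a specification may depend on the whole future of the input~\cite{AFT12}, whereas a machine must commit to each output letter after a finite time. Thus only continuous functions can be implemented. Dave, Filiot, Krishna and Lhote~\cite{DFKL} proved that every continuous regular function is computable by a Turing machine. They conjectured that a deterministic two-way transducer is always enough. Carton and Dou\'eneau-Tabot~\cite{CD22} proved this for rational functions, and the resulting class of \emph{deterministic regular} functions was studied further in~\cite{CDFW23}. Since continuity is decidable for rational functions~\cite{Pri01}, one can decide whether a rational specification has a deterministic implementation.

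Behind these works stands a general question. \emph{Is continuity the only obstacle between an MSO specification and a deterministic finite-state implementation?} To our knowledge, no other obstacle was known, and the question had not been answered for any class of superlinear growth.

\subparagraph*{Contributions.}
We answer it negatively, in two steps.
\begin{itemize}
\item There is a total $1$-Lipschitz function, defined by a first-order interpretation of dimension~$4$, which no deterministic pebble transducer computes (Theorem~\ref{theo:counter}). Streaming string transducers with copies do not compute it either.
\item It is undecidable whether a total $1$-Lipschitz function, given by a first-order interpretation of dimension~$6$, is computed by a deterministic pebble transducer (Theorem~\ref{theo:undec}). When such a transducer exists, its size has no computable bound.
\end{itemize}
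These functions use as little non-determinism as possible. Each is the union of two deterministic polyregular functions with closed domains, so that one bit of look-ahead suffices to compute it. In particular, the results do not depend on a delicate choice of definitions over infinite words.

We add two complements. For streaming string transducers with copies, the principle fails already at quadratic growth (Proposition~\ref{prop:sst}). On the positive side, the continuous polyregular functions are exactly those polyregular functions which can be obtained from a deterministic one by a fixed diagonal operation (Theorem~\ref{theo:diag}). Figure~\ref{fig:summary} sums up the situation. The conjecture of~\cite{DFKL} itself concerns linear growth, and is neither proved nor refuted here.

\begin{figure}[h]
\centering
\begin{tabular}{lll}
\hline
Specification & Deterministic model & Does continuity suffice?\\
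\hline
rational & two-way & yes \cite{CD22}\\
regular & two-way & conjectured in \cite{DFKL}\\
streaming with copies and look-ahead & streaming with copies & no (Prop.~\ref{prop:sst})\\
polyregular & pebble & no (Thm.~\ref{theo:counter})\\
\hline
\end{tabular}
\caption{Continuity and determinism for functions of infinite words.}
\label{fig:summary}
\end{figure}

Our functions output a sequence of \emph{rounds}, whose lengths are polynomials in the index of the round and in the letter counts of the input. A transducer can enumerate the rounds in many ways, and a lower bound must handle all of them. We attach to each round a vector of \emph{slopes}, which measures how its index reacts to pumping. We show that these vectors form an axis-parallel path, and that each polynomial confines this path to a region of our choice. A gadget with four coordinates then forces the path to count, which lets us encode Diophantine equations.

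The starting point is a known fact: a polynomial which counts the solutions of an MSO formula cannot have a negative coefficient in top degree. It goes back to Karhum\"aki~\cite{Kar77}, whose characterization was corrected and completed by Lopez~\cite{Lop25}. Related pumping arguments appear in~\cite{CDL23}. These works deal with a single number. Here every output is a whole sequence of numbers, and the obstruction lies in the order in which they must be produced.

\subparagraph*{Outline.}
Section~\ref{sec:poly} presents polyregular functions, and Section~\ref{sec:det} their deterministic counterpart. Section~\ref{sec:main} states the main results, introduces slopes and gives the counterexample. Undecidability is shown in Section~\ref{sec:undec}, and the two complements are stated in Section~\ref{sec:compl}. Proofs omitted from the main text are given in full in the appendices.

\section{Polyregular functions}
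\label{sec:poly}

Alphabets are finite. We write $|u|_s$ for the number of letters $s$ in $u$, and $x[1{:}k]$ for the prefix of length $k$ of $x$. The prefix order is denoted $\pref$ and the longest common prefix $\wedge$. A partial function $f:A^\omega\rightharpoonup B^\omega$ is \emph{continuous} if $f(x_j)\to f(x)$ whenever $x_j\to x$ within $\Dom(f)$, for the Cantor topology. It is \emph{$1$-Lipschitz} if $|f(x)\wedge f(y)|\ge|x\wedge y|$ for all $x,y\in\Dom(f)$, which is much stronger.

\begin{definition}[Interpretation]
An \emph{interpretation of dimension $d$} consists of a finite set $C$ of copies and of MSO formulas over the input word:
\begin{itemize}
\item a sentence, which defines the domain;
\item formulas $\varphi_{\gamma,b}(\bar x)$ for $\gamma\in C$ and $b\in B$, where $\bar x$ is a $d$-tuple of positions;
\item formulas $\varphi_{\gamma,\gamma'}(\bar x,\bar y)$ for $\gamma,\gamma'\in C$.
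\end{itemize}
An \emph{output position} is a pair $\pi=(\gamma,\bar x)$ which satisfies some $\varphi_{\gamma,b}$. This $b$ must be unique and is the label of $\pi$. The entries of $\bar x$ are the \emph{origins} of $\pi$. The $\varphi_{\gamma,\gamma'}$ must order the output positions linearly, with order type $\omega$ if the input is infinite. The output is the resulting word.
\end{definition}

A function of finite or infinite words is \emph{polyregular} if some interpretation defines it (we disregard the empty input). Dimension $1$ gives the regular functions. An interpretation is \emph{first-order} if all its formulas are. Any first-order property of output positions, such as being consecutive, translates into MSO formulas about their origins.

The \emph{leading form} of a polynomial is its homogeneous component of highest degree. The next lemma is the version of the fact from~\cite{Kar77,Lop25} that we need. It is proved in Appendix~\ref{app:count}.

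\begin{lemma}[Counting]
\label{lem:count}
Given an MSO formula $\varphi(\bar x,\bar y)$ over finite words, one can compute $P_0\ge1$ such that the following holds for every positive multiple $P$ of $P_0$. Fix words $u_0,\dots,u_r$, letters $s_1,\dots,s_r$, and a value of $\bar x$ among the positions of the $u_j$. For $m_1,\dots,m_r\ge1$, the number of $\bar y$ such that
\[
u_0\,s_1^{Pm_1}\,u_1\cdots s_r^{Pm_r}\,u_r\models\varphi(\bar x,\bar y)
\]
is a polynomial in $m_1,\dots,m_r$ whose leading form has nonnegative coefficients. If $\bar y$ is empty, the truth value does not depend on the $m_j$.
\end{lemma}

In particular, if this number is $O(m_1+\dots+m_r)$, then it is an affine function of the $m_j$, and the coefficient of each $m_j$ is a nonnegative integer.

\section{Deterministic polyregular functions}
\label{sec:det}

The next definition transposes the usual one over finite words~\cite{EM02,Boj18,Dou23}.

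\begin{definition}[Pebble transducer]
A \emph{deterministic $d$-pebble transducer} has finitely many states and reads ${\vdash}x$. It maintains a nonempty stack of at most $d$ positions, whose top is the \emph{head}. It starts in its initial state with the single position $0$. A transition is determined by the state, the letter under the head, and the relative order of the positions in the stack. It outputs a word, changes the state, and either moves the head by one position, pushes position $0$, or pops the head.

For $x\in A^\omega$, the value of the function is the output of the run, provided that it is infinite. Such functions are called \emph{deterministic polyregular}.
\end{definition}

One may add an acceptance condition, or ask as in~\cite{CD22} that the bottom pebble tends to infinity. This only shrinks the domain, so it does not affect the lower bounds, and the machines that we build meet the latter requirement. Over finite words, the input is ${\vdash}u{\dashv}$ and the machine halts in a final state.

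\begin{theorem}[\cite{EM02,Boj18,BKL19}]
\label{theo:finite}
Over finite words, deterministic pebble transducers and interpretations effectively describe the same functions. This class is closed under composition.
\end{theorem}

We also consider \emph{deterministic streaming string transducers} (\DSST), as in~\cite{CD22} but with no restriction on copies. Such a machine is a deterministic one-way automaton with finitely many word registers. Each transition replaces every register by a concatenation of registers and letters. A special register $\out$ can only be extended to the right and is used nowhere else. The output is the limit of $\out$.

Our lower bounds only use the following consequence of determinism.

\begin{definition}[Approximation]
A function $g:A^*\to B^*$ \emph{approximates} $f:A^\omega\to B^\omega$ if for all $x\in A^\omega$, the words $g(x[1{:}k])$ are prefixes of $f(x)$ and their lengths tend to infinity.
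\end{definition}

\begin{lemma}
\label{lem:approx}
Let $f:A^\omega\to B^\omega$ be constant on no set $vA^\omega$. From a deterministic pebble transducer for $f$, one can compute an interpretation which approximates $f$. If a \DSST{} computes $f$, then some \DSST{} over finite words approximates $f$.
\end{lemma}

\begin{proof}
On inputs from $vA^\omega$ the head eventually leaves $v$, since otherwise $f$ would be constant on this set. Let $g(v)$ be the output produced until then. It depends only on $v$, it is computed by a pebble transducer, and it approximates $f$. Now apply Theorem~\ref{theo:finite}. For a \DSST, let $g(v)$ be the content of $\out$ after $v$.
\end{proof}

\section{Continuous polyregular functions need not be deterministic}
\label{sec:main}

We can now state the two main results. Since the functions are total, allowing the machine to compute an extension, as in~\cite{CD22}, makes no difference.

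\begin{theorem}
\label{theo:counter}
There is a total $1$-Lipschitz function, defined by a first-order interpretation of dimension $4$, which is neither deterministic polyregular nor computed by a \DSST.
\end{theorem}

\begin{theorem}
\label{theo:undec}
It is undecidable whether a total $1$-Lipschitz function, given by a first-order interpretation of dimension $6$, is deterministic polyregular.
\end{theorem}

Both use the same family of functions, which we describe first.

\subsection{Rounds and staircases}

Let $S$ be an alphabet with two distinguished letters $a\neq b$, and let $A:=S\uplus\{\#\}$. Let $\mathcal Q=(Q_0,\dots,Q_\ell)$ be homogeneous integer polynomials, of degrees between $1$ and $\delta$, in the variables $i$ and $n_s$ for $s\in S$. Given $u\in S^*$, we let $n_s:=|u|_s$. For $i\ge1$, the \emph{$i$-th round} is
\[
w_i(u):=o_0^{Q_0(i,n)}\cdots o_\ell^{Q_\ell(i,n)}\,\#,
\]
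where $o_0,\dots,o_\ell$ are new letters. The exponents will be nonnegative by Lemma~\ref{lem:admissible}. We set $N_b(u):=|u|-|u|_a$, and $N_s(u):=|u|-|u|_b$ for all $s\in S\setminus\{b\}$. The total function $F_{\mathcal Q}$ is defined by
\begin{align*}
F_{\mathcal Q}(x)&:=x &&\text{for } x\in S^\omega,\\
F_{\mathcal Q}(u\#^\omega)&:=u\,w_1(u)\,w_2(u)\cdots &&\text{for } u\in S^*,\\
F_{\mathcal Q}(u\#^ksy)&:=u\,w_1(u)\cdots w_{N_s(u)+k}(u)\,sy &&\text{for } u\in S^*,\ k\ge1,\ s\in S,\ y\in A^\omega.
\end{align*}
After $u\#^k$, a machine does not know whether it must stop at round $N_a(u)+k$ or at round $N_b(u)+k$. It cannot wait either, because the letters $\#$ may go on forever.

We next describe a way of enumerating rounds. Put $n_\#:=k$. A \emph{point} is a rational vector $c\in[0,1]^A$, and it stands for the index $c\cdot n:=\sum_{s\in A}c_sn_s$. We write $e_s$ for the unit vectors and $\one$ for their sum.

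\begin{definition}[Positive step]
A \emph{step} in direction $s\in A$ is a pair of points $(c,c')$ with $c'=c+\eta e_s$ and $\eta>0$. Its \emph{substitution} replaces $n_s$ by $t+t'$, where $t,t'$ are new variables, and $i$ by
\[
c'_s\,t+c_s\,t'+\sum_{s'\neq s}c_{s'}n_{s'}.
\]
The step is \emph{positive for $Q_j$} if this substitution turns $Q_j$ into a polynomial with nonnegative coefficients. It is \emph{positive} if this holds for all $j$. A \emph{positive staircase} is a finite sequence of consecutive positive steps.
\end{definition}

Think of a pebble which crosses the letters $s$, with $t$ of them behind it and $t'$ ahead. Meanwhile $i$ grows from $c\cdot n$ to $c'\cdot n$. Positivity lets the other pebbles produce the round without any subtraction.

\begin{lemma}
\label{lem:step}
Let $(c,c')$ be a positive step. On inputs which begin with $u\#^ks$, a deterministic routine with $\delta+1$ pebbles outputs in order the rounds $w_i(u)$ such that $c\cdot n<i\le c'\cdot n$. Furthermore:
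\begin{itemize}
\item if $c'_\#=0$, it never looks beyond the first $\#$;
\item if the direction is $\#$ and $c,c'\in\{0,1\}^A$, it outputs its $j$-th round without looking beyond the $j$-th $\#$, so that it also works on $u\#^\omega$.
\end{itemize}
\end{lemma}

We call $\mathcal Q$ \emph{admissible} if there are positive staircases from $0$ to $\one-e_b$ and from $0$ to $\one-e_a$, which only use points of $\{0,1\}^A$ and whose last steps have direction $\#$.

\begin{lemma}
\label{lem:admissible}
Let $\mathcal Q$ be admissible. Then $F_{\mathcal Q}$ is well defined and $1$-Lipschitz. It is the union of two deterministic polyregular functions with closed domains. From the two staircases, one can build a first-order interpretation of dimension $\delta+1$ which defines it.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:step}.

\begin{example}
\label{ex:main}
Let $S=\{a,b\}$ and let $\mathcal Q$ consist of the single polynomial
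\[
Q=(n_a+n_b)(i^2+n_an_b)-i\,n_an_b .
\]
The step $(0,e_a)$ is positive, because $Q=(n_a+n_b)i^2+n_an_b(n_a+n_b-i)$ and $n_a-i$ becomes $t'$. The step $(e_a,e_a+e_\#)$ is positive, because $Q=n_ai^2+n_b\,i\,(i-n_a)+n_an_b(n_a+n_b)$ and $i-n_a$ becomes $t$. By symmetry, $\mathcal Q$ is admissible. Thus a round can be produced by a machine which knows how $i$ compares with $n_a$, and also by one which knows how $i$ compares with $n_b$.
\end{example}

\subsection{Slopes of an approximation}

We now show that every approximation of $F_{\mathcal Q}$, however it is built, follows something close to a staircase. This is the key lemma of the paper.

\begin{lemma}[Slopes]
\label{lem:slopes}
Let $\mathcal Q$ be admissible and let $g$ be a polyregular approximation of $F_{\mathcal Q}$. There are an integer $P\ge1$, computable from an interpretation of $g$, and points $c^0,\dots,c^L$ with coordinates in $\frac1P\mathbb Z$, such that:
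\begin{enumerate}
\item\label{it:path} $c^0=0$, and two consecutive points differ in at most one coordinate;
\item\label{it:ab} $c_a=c_b=0$ for each point $c$ of the sequence;
\item\label{it:last} $c^L_\#>0$;
\item\label{it:pos} for each point $c$ of the sequence and each $j$, the polynomial $Q_j(c\cdot n,n)$ in the variables $(n_s)_{s\in A}$ has nonnegative coefficients.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an interpretation of $g$, of dimension $d$. A \emph{marker} is an output position labelled $\#$. For a marker $\pi$, let $\rank(\pi)$ be the number of markers up to and including $\pi$. Let $\len_j(\pi)$ be the number of letters $o_j$ between $\pi$ and the previous marker, or the beginning of the output.

These quantities, and the total number of markers, are finite sums of numbers of solutions of MSO formulas. Being a marker, being the first or the last marker, and being consecutive markers are MSO properties. Let $P$ be suitable for all these formulas in Lemma~\ref{lem:count}. The lemma also applies to the finite sums, since leading forms with nonnegative coefficients cannot cancel.

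Order $A$ with $\#$ last. For a vector $n$ of positive multiples of $P$, let $v(n):=\prod_{s\in A}s^{n_s}$, which has the form $u\#^k$. The word $g(v(n))$ is a prefix of $F_{\mathcal Q}(u\#^\omega)$. Hence every marker $\pi$ satisfies
\begin{equation}
\label{eq:len}
\len_j(\pi)=Q_j(\rank(\pi),n).
\end{equation}

\emph{The number of markers.} Let $R(n)$ be the number of markers in $g(v(n))$. This word is also a prefix of $F_{\mathcal Q}(u\#^ka^\omega)$ and of $F_{\mathcal Q}(u\#^kb^\omega)$, so
\[
R(n)\le\min(N_a(u),N_b(u))+k .
\]
By Lemma~\ref{lem:count}, we thus have $R(n)=\rho\cdot n+\text{constant}$ for some $\rho\in[0,1]^A$. Since $N_b(u)$ does not depend on $n_a$, and $N_a(u)$ does not depend on $n_b$, we get $\rho_a=\rho_b=0$. Since $g$ is an approximation, $R(n)$ tends to infinity with $k$, so $\rho_\#>0$.

\emph{Profiles.} Now fix $n$ such that $R(n)\ge1$ and $n_s\ge(2d+1)P$ for all $s\in A$. Cut $v(n)$ into \emph{segments} of length $P$. A segment is \emph{free} for a marker $\pi$ if it contains no origin of $\pi$. Replace each free segment $\sigma$ by $m_\sigma\ge1$ copies of itself. The new word has the form $v(n')$, and $\pi$, carried along, is still a marker. Its rank is at most $R(n')$, so Lemma~\ref{lem:count} gives
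\[
\rank(\pi)=\sum_{\sigma\text{ free}}\kappa_\pi(\sigma)\,Pm_\sigma+\text{constant},
\]
with $\kappa_\pi(\sigma)\in\frac1P\mathbb Z$. If $\sigma$ consists of letters $s$, then $0\le\kappa_\pi(\sigma)\le\rho_s$. A \emph{profile} of $\pi$ is a point $(\kappa_\pi(\sigma_s))_{s\in A}$, where each $\sigma_s$ is a free segment made of letters $s$. Every profile satisfies item~\ref{it:ab}.

Every profile $c$ also satisfies item~\ref{it:pos}. Indeed, pump only the segments $\sigma_s$ which define $c$, and put $X_s:=Pm_{\sigma_s}$. Then $n'_s=X_s+\beta_s$ and $\rank(\pi)=c\cdot X+\beta'$ for some constants $\beta_s,\beta'$. By~\eqref{eq:len},
\[
\len_j(\pi)=Q_j(c\cdot X+\beta',\,X+\beta)
\]
for all values of the $m_{\sigma_s}$. Since $Q_j$ is homogeneous, $Q_j(c\cdot X,X)$ is either zero or the leading form of the right-hand side. Lemma~\ref{lem:count} shows that its coefficients are nonnegative.

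\emph{Connecting the profiles.} The profiles of one marker form a nonempty Cartesian product. So any two of them are joined by changing one coordinate at a time, through profiles of the same marker.

Two consecutive markers $\pi,\pi'$ have at most $2d$ origins in total. Hence for each letter there is a segment $\sigma$ which is free for both. When $\sigma$ is pumped they remain consecutive, so their ranks keep differing by $1$ and $\kappa_\pi(\sigma)=\kappa_{\pi'}(\sigma)$. Thus $\pi$ and $\pi'$ have a common profile.

Finally, the first marker remains first under pumping, so its only profile is $0$. The last marker remains last, so its only profile is $\rho$. Going through the markers in order gives the required sequence, from $0$ to $\rho$.
\end{proof}

The lemma reaches beyond pebble transducers. An \emph{MSO set interpretation} is defined like an interpretation, with tuples of sets of positions in place of tuples of positions. Over finite words these define the expregular functions~\cite{CLO26}.

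\begin{lemma}
\label{lem:robust}
Let $\mathcal Q$ be admissible. If $F_{\mathcal Q}$ is deterministic polyregular, or is computed by a \DSST, or is approximated by an MSO set interpretation, then it has a polyregular approximation.
\end{lemma}

\begin{proof}
For every $v\in A^*$ we have $F_{\mathcal Q}(va^\omega)=\alpha a^\omega$ and $F_{\mathcal Q}(vb^\omega)=\beta b^\omega$, where $\alpha$ and $\beta$ have length $O(|v|^{\delta+1})$. So Lemma~\ref{lem:approx} applies, and every approximation has polynomial growth. Over finite words, a function of polynomial growth is polyregular as soon as it is computed by a \DSST~\cite{DFG20} or defined by an MSO set interpretation~\cite{GLN26}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:counter}]
Take $\mathcal Q$ from Example~\ref{ex:main}, so that $\delta=3$. By Lemmas~\ref{lem:admissible} and~\ref{lem:robust}, it is enough to show that $F_{\mathcal Q}$ has no polyregular approximation. Otherwise, the last point given by Lemma~\ref{lem:slopes} is $\gamma e_\#$ with $\gamma>0$. But the monomial $n_\#n_an_b$ has coefficient $-\gamma$ in $Q(\gamma n_\#,n)$, which contradicts item~\ref{it:pos}.
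\end{proof}

\section{Description of the reduction for Theorem~\ref{theo:undec}}
\label{sec:undec}

A \emph{system} in the unknowns $\xi_1,\dots,\xi_m$, with $m\ge1$, is a finite set of equations of the forms
\[
\xi_p=1,\qquad \xi_p=\xi_q,\qquad \xi_p+\xi_q=\xi_r,\qquad \xi_p\xi_q=\xi_r,
\]
where the indices within an equation are distinct. Any Diophantine equation over the positive integers can be put in this form, by naming its subterms and duplicating unknowns. Hence it is undecidable whether a system has a solution in positive integers~\cite{Mat93}. From a system, we build an admissible $\mathcal Q$ such that $F_{\mathcal Q}$ is deterministic polyregular if and only if there is a solution.

\subsection{Counting with four coordinates}

The coordinates of a point are rational, so we first need a way to obtain integers. Let $Z$ be the set of $(\lambda_0,\lambda_1,\lambda_2,\lambda_3)\in[0,1]^4$ such that
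\begin{equation}
\label{eq:gadget}
(\lambda_0-\lambda_1)(\lambda_2-\lambda_3)=0\quad\text{and}\quad(\lambda_1-\lambda_2)(\lambda_0\lambda_3+\lambda_0-\lambda_3)=0 .
\end{equation}
Let $U:=\{1,\frac12,\frac13,\dots\}$.

\begin{lemma}
\label{lem:gadget}
Consider finite paths in $Z$ which start from $(1,1,1,1)$ and change at most one coordinate at a time.
\begin{enumerate}
\item For each $\lambda\in U$, some such path ends in $(\lambda,\lambda,\lambda,\lambda)$ and only decreases coordinates.
\item If such a path ends in a point where $\lambda_0=\lambda_1$, then $\lambda_0\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Place the four coordinates on a cycle. The four factors in~\eqref{eq:gadget} correspond to its edges. The last one vanishes when $\lambda_0=\lambda_3/(1+\lambda_3)$. A point lies in $Z$ if and only if the factors of two adjacent edges vanish.

If all coordinates equal $1/\xi$, set $\lambda_0,\lambda_1,\lambda_2,\lambda_3$ to $1/(\xi+1)$ in this order. After each change, the factors of three edges vanish. This proves the first item.

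When a factor vanishes, its two coordinates are both in $U$ or both outside $U$. Hence the number of coordinates in $U$ is never equal to $2$ on $Z$. This number starts at $4$ and changes by at most $1$ at each move, so it is always at least $3$. The second item follows.
\end{proof}

\subsection{The constraints}

Let $S:=\{a,b,h,z\}\uplus(\{1,\dots,m\}\times\{0,1,2,3\})$. For a point $c$, write $\lambda_{p,j}:=1-c_{(p,j)}$. The value $\lambda_{p,0}$ is meant to be $1/\xi_p$. The coordinate $c_h$ will trigger the verification of the system, and $c_z$ will release all constraints.

The \emph{constraints} are the following polynomials in $c$, together with their opposites.
\begin{itemize}
\item For each $p$, the two left-hand sides of~\eqref{eq:gadget} in $\lambda_{p,0},\dots,\lambda_{p,3}$, and $c_h(\lambda_{p,0}-\lambda_{p,1})$.
\item For each equation of the system, according to its form:
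\begin{gather*}
c_h(\lambda_{p,0}-1),\qquad c_h(\lambda_{p,0}-\lambda_{q,0}),\\
c_h(\lambda_{q,0}\lambda_{r,0}+\lambda_{p,0}\lambda_{r,0}-\lambda_{p,0}\lambda_{q,0}),\qquad c_h(\lambda_{p,0}\lambda_{q,0}-\lambda_{r,0}).
\end{gather*}
\end{itemize}
All constraints vanish at $c=0$. Each of them involves at most four coordinates, none of which is $c_a$, $c_b$, $c_z$ or $c_\#$, and has degree at most one in each. So for each constraint $\Psi$ we can fix $V\subseteq S\setminus\{a,b,z\}$ with $|V|=4$ and write $\Psi=\sum_{T\subseteq V}\psi_T\prod_{s\in T}c_s$. We let $n_V:=\prod_{s\in V}n_s$ and
\[
\Psi^*(i,n):=\sum_{T\subseteq V}\psi_T\,\frac{24}{|T|!}\;i^{|T|}\prod_{s\in V\setminus T}n_s .
\]
This is a homogeneous integer polynomial of degree $4$. The coefficient of $\prod_{s\in T}n_s$ in $(c\cdot n)^{|T|}$ is $|T|!\prod_{s\in T}c_s$, which gives the following instance of the classical polarization identity.

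\begin{claim}
\label{claim:polar}
The coefficient of $n_V$ in $\Psi^*(c\cdot n,n)$ is $24\,\Psi(c)$.
\end{claim}

\subsection{The polynomials}

Let $K_0$ bound the sum of the absolute values of the coefficients of each $\Psi^*$, and let $K:=(|S|+1)^5K_0$. The list $\mathcal Q$ consists of
\[
Q_0:=i^2(n_an_b+n_an_h+n_bn_h)+2\,n_an_bn_h\Big(\sum_{s\in S\setminus\{z\}}n_s-i\Big)
\]
and, for each constraint $\Psi$, of
\[
Q_\Psi:=n_z\,\Psi^*+K\,i\,\Theta_V+K\,M_V .
\]
Here $\Theta_V:=(i+\sum_{s\in V}n_s)^4$, and $M_V$ is the sum of all monomials of degree $5$ in $(n_s)_{s\in S}$ other than $n_zn_V$. We have $\delta=5$.

\begin{lemma}
\label{lem:criteria}
Let $(c,c')$ be a step.
\begin{enumerate}
\item It is positive for $Q_0$ if $c'_z=c'_\#=0$, or if one of $c_a,c_b,c_h$ equals $1$.
\item It is positive for $Q_\Psi$ if $c'_\#=0$ and $\Psi(c)=\Psi(c')=0$, or if $c_z=1$.
\end{enumerate}
\end{lemma}

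\begin{proof}
Coefficients are understood after the substitution of the step. Note that $i-n_s$ has nonnegative coefficients whenever $c_s=1$.

If $c'_z=c'_\#=0$, then $\sum_{s\in S\setminus\{z\}}n_s-i$ has nonnegative coefficients, and so does $Q_0$. If $c_h=1$, we group the negative term of $Q_0$ with two others:
\[
n_an_b\,(i^2-2in_h+2n_h^2)=n_an_b\big((i-n_h)^2+n_h^2\big).
\]
The cases $c_a=1$ and $c_b=1$ are symmetric.

Assume that $c'_\#=0$ and $\Psi(c)=\Psi(c')=0$, and let $s\in S$ be the direction of the step. Each variable is replaced by a linear form whose coefficients are nonnegative and sum to at most $|S|+1$. So the coefficients of $n_z\Psi^*$ have absolute value at most $K$. Consider one of its monomials, and rename $t$ and $t'$ as $n_s$. If the result is not $n_zn_V$, then the monomial also occurs in $KM_V$, with coefficient at least $K$. If the result is $n_zn_V$, then by Claim~\ref{claim:polar} its coefficient in $n_z\Psi^*$ is $24\Psi(c)$ or $24\Psi(c')$, hence zero. Thus $Q_\Psi$ has no negative coefficient.

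Finally, if $c_z=1$, we write
\[
Q_\Psi=n_z(\Psi^*+K\Theta_V)+K(i-n_z)\Theta_V+KM_V
\]
and observe that every monomial of $\Psi^*$ occurs in $\Theta_V$ already before the substitution.
\end{proof}

\begin{lemma}
\label{lem:Qadm}
The list $\mathcal Q$ is admissible.
\end{lemma}

\begin{proof}
Starting from $0$, raise to $1$ the coordinate $a$, then $z$, then the other coordinates in $S\setminus\{b\}$, and finally $\#$. All constraints vanish at $0$, $e_a$ and $e_a+e_z$. Afterwards $c_a=c_z=1$. So each step is positive by Lemma~\ref{lem:criteria}. The second staircase is obtained by exchanging $a$ and $b$.
\end{proof}

\subsection{Correctness of the reduction}

Let $c^*:=\one-e_a-e_b-e_\#$, and $N(u):=c^*\cdot n=|u|-|u|_a-|u|_b$. We define $g_0:S^*\to B^*$ by $g_0(u):=w_1(u)\cdots w_{N(u)}(u)$, where $B$ is the output alphabet of $F_{\mathcal Q}$.

\begin{proposition}
\label{prop:reduction}
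The following are equivalent:
\begin{enumerate}
\item\label{r:sol} the system has a solution in positive integers;
\item\label{r:g} $g_0$ is polyregular;
\item\label{r:det} $F_{\mathcal Q}$ is deterministic polyregular;
\item\label{r:app} $F_{\mathcal Q}$ has a polyregular approximation.
\end{enumerate}
\end{proposition}

\begin{proof}
$\ref{r:sol}\Rightarrow\ref{r:g}$. Let $\xi$ be a solution. We build a staircase from $0$ to $c^*$. For each $p$ in turn, bring $\lambda_{p,0},\dots,\lambda_{p,3}$ down to $1/\xi_p$ using Lemma~\ref{lem:gadget}. Then raise $c_h$ to $1$, and then raise $c_z$ to $1$. All constraints vanish at the points visited so far. Finally, raise all coordinates $c_{(p,j)}$ to $1$. Each step is positive by Lemma~\ref{lem:criteria}. The routines of Lemma~\ref{lem:step}, with the right endmarker in the role of the first $\#$, then compute $g_0$.

$\ref{r:g}\Rightarrow\ref{r:det}$. The machine copies its input until the first $\#$, and then runs a pebble transducer for $g_0$ on the word $u$ just read. Since $c^*_h=c^*_z=1$, the step from $c^*$ to $c^*+e_\#$ is positive, and so are the further steps in directions $a$ and $b$. Using the first of these, the machine outputs one round for each $\#$. If the block of $\#$ ends with a letter $s$, it performs the step in direction $b$ if $s=b$, and in direction $a$ otherwise. It has then output exactly $N_s(u)+k$ rounds, and it copies the rest of the input.

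$\ref{r:det}\Rightarrow\ref{r:app}$ is part of Lemma~\ref{lem:robust}.

$\ref{r:app}\Rightarrow\ref{r:sol}$. Let $c^0,\dots,c^L$ be given by Lemma~\ref{lem:slopes}, and let $c$ be one of these points. We have $c_a=c_b=0$. For $s\in\{z,\#\}$, the coefficient of $n_sn_an_bn_h$ in $Q_0(c\cdot n,n)$ is therefore $2c_s(c_h-1)$. It is nonnegative, so
\[
c_h<1\quad\Longrightarrow\quad c_z=c_\#=0 .
\]
As $c^L_\#>0$, there is a least index $J$ such that $c^J_h=1$, and $J\ge1$. Only the coordinate $h$ changes between $c^{J-1}$ and $c^J$. Hence $c_z=0$ at all of $c^0,\dots,c^J$.

At such a point, $n_z$ does not occur in $c\cdot n$, so it does not occur in the term $Ki\Theta_V$. By Claim~\ref{claim:polar}, the coefficient of $n_zn_V$ in $Q_\Psi(c\cdot n,n)$ is $24\Psi(c)$. Thus $\Psi(c)\ge0$. The constraints are closed under taking opposites, so they all vanish at $c^0,\dots,c^J$.

For each $p$, the coordinates $\lambda_{p,0},\dots,\lambda_{p,3}$ therefore follow a path in $Z$. Since $c^J_h=1$, this path ends with $\lambda_{p,0}=\lambda_{p,1}$. By Lemma~\ref{lem:gadget}, at $c^J$ we have $\lambda_{p,0}=1/\xi_p$ for some positive integer $\xi_p$. The remaining constraints state that $\xi$ is a solution.
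\end{proof}

Theorem~\ref{theo:undec} follows from Lemmas~\ref{lem:admissible} and~\ref{lem:Qadm} and Proposition~\ref{prop:reduction}. The proof gives two further results.

\begin{corollary}
No computable function bounds the size of a smallest deterministic pebble transducer for a deterministic polyregular function in terms of the size of an interpretation which defines it.
\end{corollary}

\begin{proof}
In the last implication above, $1/\xi_p$ is a multiple of $1/P$, so $\xi_p\le P$. The integer $P$ can be computed from a transducer for $F_{\mathcal Q}$. A computable bound would leave finitely many candidate transducers, hence finitely many candidate solutions to test.
\end{proof}

\begin{corollary}
Given polyregular functions $g_1,g_2$ of finite words such that $g_2(u)$ is always a suffix of $g_1(u)$, it is undecidable whether $u\mapsto g_1(u)g_2(u)^{-1}$ is polyregular.
\end{corollary}

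\begin{proof}
Let $g_1(u)$ consist of the rounds $1,\dots,N_a(u)$, and $g_2(u)$ of the rounds $N(u)+1,\dots,N_a(u)$. Both are effectively polyregular by Lemma~\ref{lem:step}. For $g_1$ we use the first staircase of Lemma~\ref{lem:Qadm} without its last step, and for $g_2$ the positive step $(c^*,c^*+e_a)$. Their quotient is $g_0$.
\end{proof}

\section{Copies and diagonals}
\label{sec:compl}

Instead of adding pebbles, one can go beyond linear growth by letting a \DSST{} copy its registers, both in the specification and in the implementation. The analogue of~\cite{CD22} then fails at the first superlinear degree. Over the alphabet $\{a,b_1,b_2\}$, define
\[
G(a^\omega):=\prod_{i\ge1}0^i1\qquad\text{and}\qquad G(a^nb_jy):=\Big(\prod_{i=1}^{jn}0^i1\Big)\,b_jy\quad\text{for } j\in\{1,2\}.
\]

\begin{proposition}
\label{prop:sst}
The total function $G$ is $1$-Lipschitz, and it is the union of two functions with closed domains which are computed by \DSST{}s. No \DSST{} computes $G$.
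\end{proposition}

We end with a positive result, which isolates what deterministic machines lack. Let $\$$ be a new letter. For words $v_m$ without $\$$ such that $|v_m|\ge m$, let
\[
\diag(v_1\$v_2\$v_3\$\cdots):=v_1[1]\,v_2[2]\,v_3[3]\cdots,
\]
where $v[m]$ is the $m$-th letter of $v$.

\begin{theorem}
\label{theo:diag}
A polyregular function $f:A^\omega\rightharpoonup B^\omega$ is continuous if and only if there is a deterministic polyregular function $g$ such that $\diag\circ g$ extends $f$.
\end{theorem}

Thus a pebble transducer can always produce a sequence of drafts, the $m$-th of which is correct on its first $m$ letters. By Theorem~\ref{theo:counter}, it cannot always cut the drafts down to their correct parts.

\section{Outlook}

For rational functions, having a deterministic finite-state implementation is a topological property, and a decidable one. For polyregular functions we have shown that it is neither. Consequently, a proof of the conjecture of~\cite{DFKL} has to rely on the linear growth of regular functions, or at least on some bound on the dimension.

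The exact thresholds remain open. Our counterexample needs a polynomial of degree $3$, and we conjecture that every continuous polyregular function of dimension at most $3$ extends to a deterministic polyregular one. We also do not know whether the problem of Theorem~\ref{theo:undec} is decidable in dimensions $4$ and $5$.

\appendix

\section{Proof of Lemma~\ref{lem:count}}
\label{app:count}

Take a deterministic automaton for $\varphi$, which reads words where the free variables are marked. Choose $p\ge1$ such that $s^p$ and $s^{2p}$ act identically on its states, for every unmarked letter $s$. The \emph{reduced length} of $s^r$ is $r$ if $r<p$, and $p+(r\bmod p)$ otherwise. In the second case we call this factor \emph{long}. The action of $s^r$ depends only on $s$ and on the reduced length. Let $e$ be the length of $\bar y$, and $P_0:=2p(e+1)$.

We classify the values of $\bar y$ by the following data:
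\begin{itemize}
\item for each variable, its exact position if it lies in some $u_j$, and otherwise the block $s_j^{Pm_j}$ which contains it;
\item the relative order of the variables within each block;
\item the reduced lengths of the unmarked gaps into which they cut each block.
\end{itemize}
The possible data form a finite set independent of the $m_j$, and they determine the truth value of $\varphi$.

The size of a class is a product of one factor per block. For the $j$-th block, let $H$ be the number of marked positions plus the sum of the reduced lengths of the gaps, and let $q$ be the number of long gaps. We have $H<P_0\le Pm_j$. The remaining $Pm_j-H$ letters must be distributed among the long gaps, in multiples of $p$. If $q=0$ or if $p$ does not divide $H$, the factor is therefore $0$ for all $m_j\ge1$. Otherwise it is
\[
\binom{(Pm_j-H)/p+q-1}{q-1},
\]
a polynomial in $m_j$ with positive leading coefficient.

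So the size of a class is either identically zero, or a polynomial whose leading form is one monomial with positive coefficient. Summing over the classes which satisfy $\varphi$ proves the first statement. If $\bar y$ is empty, each block is one gap of reduced length $p$, which proves the second.

\section{Proofs of Lemmas~\ref{lem:step} and~\ref{lem:admissible}}
\label{app:step}

\subsection{Proof of Lemma~\ref{lem:step}}

Let $c'=c+\eta e_s$, and let $D$ be a common denominator of $\eta$ and of the coordinates of $c$. The bottom pebble goes through the $n_s$ positions labelled $s$, which lie in $u$, or in the first block of $\#$ if $s=\#$. It visits each of them $D\eta$ times, using a counter in the state.

Let $\tau$ be the number of visits so far, including the current one, and $\tau'$ the number of remaining visits. Put $t:=\tau/(D\eta)$ and $t':=\tau'/(D\eta)$, so that $t+t'=n_s$. The linear form substituted for $i$ then has value $c\cdot n+\tau/D$. It runs through all multiples of $1/D$ in the interval $(c\cdot n,\,c'\cdot n]$. The machine first computes $Dc\cdot n$ modulo $D$, and it maintains $\tau$ modulo $D$. So it knows when this value is an integer $i$.

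At such a moment, positivity expresses the integer $Q_j(i,n)$ as a polynomial in $\tau$, $\tau'$ and the $n_{s'}$ for $s'\neq s$. This polynomial has degree at most $\delta$ and nonnegative rational coefficients. Let $E$ be a common denominator of these coefficients. One pebble and a bounded counter can run a loop of length $\tau$, $\tau'$ or $n_{s'}$. Hence, treating the monomials one after the other, $\delta$ nested pebbles run a loop of length $E\,Q_j(i,n)$. The machine writes $o_j$ once every $E$ iterations. It does so for $j=0,\dots,\ell$, and then writes $\#$.

Recall that the $Q_j$ do not contain $n_\#$. If $c'_\#=0$, this variable plays no role, which gives the first item. If the direction is $\#$ and $c,c'\in\{0,1\}^A$, then $D=\eta=1$ and $t'$ does not occur, which gives the second.

\subsection{Proof of Lemma~\ref{lem:admissible}}

The first staircase covers the indices $1\le i\le N_a(u)+k$, and $k$ is arbitrary. So positivity gives $Q_j(i,n)\ge0$ for all $i\ge1$, and $F_{\mathcal Q}$ is well defined.

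Suppose that two inputs share a prefix $v$. If $v=u\in S^*$, both outputs begin with $u$. If $v=u\#^k$, they begin with $u\,w_1(u)\cdots w_k(u)$. If $v=u\#^ksv'$, they begin with $u\,w_1(u)\cdots w_{N_s(u)+k}(u)\,sv'$. Rounds are nonempty, so $F_{\mathcal Q}$ is $1$-Lipschitz.

The sets
\[
L_a:=A^\omega\setminus S^*\#^+bA^\omega\qquad\text{and}\qquad L_b:=A^\omega\setminus S^*\#^+(S\setminus\{b\})A^\omega
\]
are closed and cover $A^\omega$. On $L_a$, a deterministic machine copies the input until the first $\#$, and then follows the staircase to $\one-e_b$ using Lemma~\ref{lem:step}. If the block of $\#$ ends, it blocks on the letter $b$, and otherwise copies the rest. The set $L_b$ is handled with the other staircase.

Finally, we describe the interpretation. Membership in $L_a$ is first-order. We use the first staircase on $L_a$ and the second one outside. All steps have $D=\eta=1$, so the substituted polynomials have coefficients in $\mathbb N$. A letter $o_j$ of a round is represented as follows.
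\begin{itemize}
\item Its copy records the step, the index $j$, and a monomial of the substituted $Q_j$, taken with multiplicity.
\item Its first origin is the position of the bottom pebble.
\item Its other origins are one position for each factor of the monomial, chosen among the positions which this factor counts. Unused origins repeat the first one.
\end{itemize}
Each step has one more copy for the letters $\#$. These output positions are ordered by step, then by first origin, then by copy, and then lexicographically. Two more copies reproduce the maximal prefix over $S$ before the rounds, and $sy$ after them. All these conditions are first-order, and the dimension is $\delta+1$.

\section{Proof of Proposition~\ref{prop:sst}}

It is immediate that $G$ is $1$-Lipschitz. For $j\in\{1,2\}$, its restriction to the closed set $\{a^\omega\}\cup a^*b_j\{a,b_1,b_2\}^\omega$ is computed by a \DSST{} which keeps $0^i$ in a register and outputs $j$ blocks for each $a$.

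Assume that a \DSST{} computes $G$. We may suppose that its state records, for each register including $\out$, whether it contains $b_2$ and whether it contains zero, one or at least two letters $1$. Let $e$ be the number of states. On input $a^nb_2^\omega$, the register $\out$ eventually contains $b_2$. The state records this, so it already holds after $a^nb_2^e$. Let $r_n$ be the word appended to $\out$ while this factor $b_2^e$ is read.

After $a^n$, the content of $\out$ is a prefix of both $G(a^\omega)$ and $G(a^nb_1^\omega)$, hence of $\prod_{i\le n}0^i1$. Its length tends to infinity. Therefore:
\begin{enumerate}
\item[(i)] $r_n$ contains at least $n$ letters $1$;
\item[(ii)] the least distance between two letters $1$ of $r_n$ tends to infinity with $n$.
\end{enumerate}
We show that these properties are incompatible, by an argument close to the separation of marbles from pebbles in~\cite{DFG20}.

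Choose $p\ge1$ such that $a^p$ and $a^{2p}$ lead to the same state $q$. Let $\sigma$ be the substitution performed by $a^p$ from $q$ on the registers other than $\out$. Replacing $p$ by a multiple, we may assume that the relation ``$X$ occurs in $\sigma(Y)$'' between registers is idempotent. Let $\nu$ give the contents of the registers after $a^p$. Let $\alpha$ be such that reading $b_2^e$ from $q$ replaces $\out$ by $\out\,\alpha$. Then
\[
r_{(j+1)p}=\nu(\sigma^j(\alpha)),
\]
and the same registers occur in $\sigma^j(\alpha)$ for all $j\ge1$.

Suppose that one of these registers $X$ holds at least two letters $1$ in state $q$. Then the fixed word $\nu(X)$ is a factor of all these $r_{(j+1)p}$, which contradicts~(ii). Otherwise, note that $r_{(j+1)p}$ is the value of $\sigma(\alpha)$ after reading $a^{jp}$, when the state is $q$. It then contains at most $|\sigma(\alpha)|$ letters $1$, which contradicts~(i).

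\section{Proof of Theorem~\ref{theo:diag}}

Deterministic polyregular functions and $\diag$ are continuous, which gives one direction. Conversely, let $f$ be continuous and defined by an interpretation of dimension $d$. We use pumping of idempotents, in the spirit of the continuity criteria of~\cite{Pri01,DFKL}.

Take B\"uchi automata for $\Dom(f)$ and for the formulas ``$\pi$ is the first output position'', ``$\pi'$ is the successor of $\pi$'' and ``$\pi$ has label $b$''. Let $\mu$ be the morphism into a finite monoid which records, for an unmarked word, the endpoints of the runs of these automata and whether they visit a final state. Call a nonempty word $v$ \emph{idempotent} if $\mu(v)=\mu(vv)$. The choice of $\mu$ gives the following.

\begin{claim}
\label{claim:pump}
Let $uvy\in\Dom(f)$, where $v$ is idempotent and contains no origin of the first $m$ output positions. For all $N\ge1$ we have $uv^Ny\in\Dom(f)$. Its first $m$ output positions are those of $uvy$, carried along, and they have the same labels.
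\end{claim}

\subparagraph*{A finite-state clock.}
An occurrence of a factor $v$ after a prefix $u$ is \emph{good} if $v$ is idempotent and $uv^\omega\in\Dom(f)$. This depends only on $\mu(u)$ and $\mu(v)$.

\begin{claim}
\label{claim:modulus}
If $w\in A^*$ contains $2dm+1$ disjoint good factors, then all words $f(wy)$ with $wy\in\Dom(f)$ have the same first $m$ letters.
\end{claim}

\begin{proof}
Let $wy,wy'\in\Dom(f)$. Their first $m$ output positions have at most $2dm$ origins in total. So we can write $w=uvu'$, where $v$ is good and contains none of them. By Claim~\ref{claim:pump}, the first $m$ letters of $f(uv^Nu'y)$ and of $f(uv^Nu'y')$ do not depend on $N$. Both inputs tend to $uv^\omega\in\Dom(f)$. By continuity, both prefixes are equal to the first $m$ letters of $f(uv^\omega)$.
\end{proof}

Cut the input from left to right into \emph{pieces}, ending a piece as soon as it contains $2d+1$ disjoint good factors. Given the image under $\mu$ of the preceding prefix, this is a regular condition. So a deterministic automaton finds the cuts.

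If $x\in\Dom(f)$, Ramsey's theorem gives $x=uv_1v_2\cdots$, where the $v_j$ are idempotent and have the same image. All these factors are good, so $x$ has infinitely many pieces. Let $u_m$ be the concatenation of the first $m$ pieces. Then $|u_m|\ge m$, and Claim~\ref{claim:modulus} applies to $u_m$.

\subparagraph*{The drafts.}
Whenever $uA^\omega$ meets $\Dom(f)$, choose words $z_0,z_1$ depending only on $\mu(u)$, such that $z_1$ is idempotent and $uz_0z_1^\omega\in\Dom(f)$. Let $H(u)$ be the finite subword of $f(uz_0z_1^\omega)$ formed by the output positions whose origins all lie in the prefix $uz_0z_1^{d|u|}$. For the other words $u$, let $H(u)$ be empty.

The function $H$ is polyregular. Indeed, fix the value of $\mu(u)$. The map $u\mapsto uz_0z_1^{d|u|}$ is regular. A formula evaluated in $wz_1^\omega$, with its free variables in $w$, defines a regular property of the marked finite word $w$. So $H$ is obtained by composing two interpretations, and Theorem~\ref{theo:finite} applies.

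For $m\le|u|$, the word $H(u)$ begins with the first $m$ letters of $f(uz_0z_1^\omega)$. To see this, note that one of the first $dm+1$ copies of $z_1$ contains no origin of the first $m$ output positions. Duplicating this copy does not change the infinite word, but it shifts every origin to its right. By Claim~\ref{claim:pump} there is no such origin. So all these origins lie in $uz_0z_1^{dm}$.

\subparagraph*{The transducer.}
The bottom pebble runs the automaton which finds the pieces. At the end of the $m$-th piece, the other pebbles simulate a transducer for $H$ on $u_m$, using the bottom pebble to locate the right end. The machine then writes $\$$. On $x\in\Dom(f)$ it outputs
\[
g(x)=H(u_1)\,\$\,H(u_2)\,\$\cdots .
\]
By Claim~\ref{claim:modulus} and the previous paragraph, $H(u_m)$ begins with the first $m$ letters of $f(x)$. Hence $\diag(g(x))=f(x)$.

\end{document}
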